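\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathrm{I}[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\title{Mean-field lower bounds for cover times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much faster than independent sampling a stationary reversible Markov chain can visit all of its states. Let $C$ be the cover time of the chain, and let $C^*$ be the cover time of an independent sequence with the same marginal $\pi$. Aldous proved in 1989 that $\E C\ge c\,\E C^*$ for some constant $c>0$, under side conditions. We prove that no side conditions are needed, that the best constant is $\frac12$, and that
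\[
\E C\ge \bigl(1-Ke^{-\pi_{\min}\E C^*}\bigr)\,\E C^*
\]
for every reversible chain, with $K$ an absolute constant. The complete graph shows that the error term has the optimal order. Thus, for arbitrary stationary laws with $\pi_{\min}\E C^*\to\infty$, independent sampling is optimal up to $o(1/\pi_{\min})$ steps. The proof represents the mean cover time by a random quadratic form, uses a fixed-point argument to pass to a Poisson cloud of short walks, and ends with a correlation inequality and the estimate of a one-dimensional integral.
\end{abstract}

\section{The model and results}

\subsection{Introduction}

The cover time of a finite Markov chain is the time it needs to visit every state. The simplest case is the coupon collector's problem, in which the states are sampled independently from a law $\pi$. This is the mean-field model for covering: it has no geometry, and its mean cover time is a one-dimensional integral. A general chain with stationary law $\pi$ can be much faster. For example, deterministic rotation of an $n$-cycle needs $n-1$ steps, instead of about $n\log n$. A reversible chain, however, cannot avoid retracing its steps. The question addressed here is how much it can gain over independent sampling.

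The basic result is due to Aldous \cite{Aldo89}. He showed that, under weak conditions, the mean cover time of a stationary reversible chain is at least a constant $c$ times that of the corresponding independent sequence. This leaves open whether the conditions are needed, what the best constant is, and whether $c$ can be replaced by $1-o(1)$ when the number of relevant states is large. We answer these three questions, and we find the order of the $o(1)$ term.

Much of the later work on lower bounds has been in terms of the number $n$ of states. Feige \cite{Feig95} proved the asymptotically sharp bound $(1-o(1))n\log n$ for simple random walk on an unweighted graph, from any starting point. Other bounds, based on eigenvalues or on Matthews' method \cite{Matt88}, are given in \cite{BK89,Zuck92} and \cite[Chapter~6]{AF14}. When $\pi$ is far from uniform, the coupon collector's time can exceed $n\log n$ by an arbitrarily large factor, so a bound in terms of $n$ does not answer our question. For the opposite extremal problem, the slowest graphs have recently been identified \cite{Agha26}.

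A different approach is through the Gaussian free field. Its expected maximum determines the worst-start cover time $t_{\rm cov}$ up to constants \cite{DLP12}. It also does so up to a relative error of order $(t_{\rm hit}/t_{\rm cov})^{1/2}$, where $t_{\rm hit}$ is the maximal mean hitting time \cite{Zhai18}. On the complete graph this error is of order $(\log n)^{-1/2}$, whereas the effect we wish to measure is of order $1/n$. We therefore work with an exact representation instead.

\subsection{The model}

\subsubsection{Definitions}

Let $P$ be an irreducible transition matrix on a finite set $V$, reversible with respect to a probability measure $\pi$. Its eigenvalues are $1=\beta_1>\beta_2\ge\dots\ge\beta_{\min}\ge-1$. Let $(X_t)_{t=0,1,\dots}$ be the corresponding chain, with $X_0$ distributed according to $\pi$. We fix a set $S\subset V$ of $n\ge2$ \emph{targets}; the main case is $S=V$. The hitting times and the \emph{cover time} are
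\begin{equation}
T_x=\min\{t\ge0:X_t=x\},\qquad C=\max_{x\in S}T_x .
\end{equation}
We write $C^*$ for the cover time in the special case $P(x,y)=\pi_y$ of independent sampling.

\subsubsection{Example}

For simple random walk on a connected graph with edge set $E$ and degrees $d_x$, the stationary law is $\pi_x=d_x/(2|E|)$. In this case the law of $C^*$ depends only on the degree sequence. On the complete graph, with $S=V$ and $h_k=\sum_{j=1}^k 1/j$,
\begin{equation}\label{e:Kn}
\E C=(n-1)h_{n-1},\qquad \E C^*=nh_{n-1}.
\end{equation}

\subsubsection{Mean-field time scale}

If the independent samples are drawn at the times of a rate-one Poisson process, then the targets are first seen at independent exponential times. By Wald's identity,
\begin{equation}\label{e:iid}
\E C^*+1=\int_0^\infty\bigl(1-\Phi^*(t)\bigr)\,dt,\qquad
\Phi^*(t)=\prod_{x\in S}(1-e^{-t\pi_x}).
\end{equation}
Let
\begin{equation}
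p=\min_{x\in S}\pi_x,\qquad \lambda(t)=\sum_{x\in S}e^{-t\pi_x}\qquad(t\in\R).
\end{equation}
We define the time $t_*>0$ and the parameter $\eps\in[1/n,1)$ by
\begin{equation}
\lambda(t_*)=1,\qquad \eps=e^{-pt_*}.
\end{equation}
At time $t_*$ one target is missing on average, and $\eps$ is the largest probability that a given target is missing. For the complete graph, $t_*=n\log n$ and $\eps=1/n$. We also define $t_\gamma>t_*$ by $\lambda(t_\gamma)=e^{-\gamma}$, where $\gamma$ is Euler's constant. The following standard estimates relate these quantities.

\begin{prop}\label{prop:iid}
We have $n\log n\le t_*<t_\gamma\le \E C^*+1\le t_*+1/p$.
\end{prop}

\begin{proof}
Since $\sum_{x\in S}\pi_x\le1$, Jensen's inequality gives $1=\lambda(t_*)\ge ne^{-t_*/n}$. This is the first inequality. The last follows from \eqref{e:iid} and the bound $1-\Phi^*(t)\le\lambda(t)\le e^{-p(t-t_*)}$ for $t\ge t_*$.

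The function $\log\lambda$ is a decreasing convex bijection of $\R$, so its inverse $f$ is convex. If $\xi$ is a standard exponential variable, then $\P(f(\log\xi)\le t)=e^{-\lambda(t)}\ge\Phi^*(t)$ for $t\ge0$. Hence $\E C^*+1\ge\E f(\log\xi)\ge f(-\gamma)=t_\gamma$.
\end{proof}

\subsection{General results}

The first theorem removes the side conditions from Aldous' inequality and gives its best constant. Its upper bound is a sharp form of the type of spectral estimate found in \cite{BK89}.

\begin{theorem}\label{thm:spec}
For every reversible chain and every set of targets,
\begin{equation}\label{e:spec}
\frac{\E C^*}{1-\beta_{\min}}\le \E C\le\frac{\E C^*}{1-\beta_2}.
\end{equation}
In particular, $\E C\ge\frac12\E C^*$, and the constant $\frac12$ cannot be increased.
\end{theorem}

For a bipartite graph, the lower bound in \eqref{e:spec} loses a factor $2$ no matter how large the graph is. Our main result shows that the actual loss is governed by $\eps$, whatever the spectrum.

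\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every reversible chain and every set of targets,
\begin{equation}\label{e:main}
\E C\ge(1-K\eps)\,\E C^* .
\end{equation}
\end{theorem}

Nothing is assumed about degrees, mixing times or hitting times. By Proposition~\ref{prop:iid}, $\eps\le e^{1-p\E C^*}$, which gives the form of \eqref{e:main} stated in the abstract. By \eqref{e:Kn}, every complete graph has $\E C=(1-\eps)\E C^*$. Thus $K\eps$ cannot be replaced by any function of $\eps$ that is $o(\eps)$.

Independent sampling is never exactly optimal. Indeed, for $S=V$, the chain with $P(x,y)=\pi_y/(1-p)$ for $y\ne x$ has $1-\beta_i=1/(1-p)$ for all $i\ge2$. By \eqref{e:spec}, it has $\E C=(1-p)\E C^*$. Therefore, for each $\pi$, the infimum over all $\pi$-reversible chains obeys
\begin{equation}
\max\{\tfrac12,\,1-K\eps\}\le\inf_P\frac{\E C}{\E C^*}\le1-\pi_{\min}.
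\end{equation}

The value of $K$ produced by the proof is very large, and we do not determine the best one. For uniform $\pi$, the inequality \eqref{e:main} with $K=1$ is a case of \cite[Open Problem~6.35]{AF14}, and we make no claim about that exact statement.

\subsection{Lower bound for the example}

For certain random graphs, the cover time is known to be given to leading order by a first-moment computation with the degrees \cite{CF07}. The next corollary shows that this computation gives a lower bound on every graph, including the correction due to Euler's constant.

\begin{cor}\label{cor:graph}
Consider stationary simple random walk on a connected graph with at least two vertices and minimal degree $d_{\min}$, and let $S=V$. Then, for an absolute constant $K$,
\begin{equation}
\E C\ge t_\gamma-K\eps\log(1/\eps)\frac{2|E|}{d_{\min}},
\qquad\text{where}\quad \sum_{x\in V}e^{-t_\gamma d_x/(2|E|)}=e^{-\gamma}.
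\end{equation}
\end{cor}

The error is $o(|E|/d_{\min})$ as $\eps\to0$. The stationary start cannot be replaced by an arbitrary one. To see this, attach a path of length $\lfloor\sqrt k\rfloor$ to a clique of size $k$. The walk started at the free end of the path covers the graph in mean time $O(k\log k)$, while $\E C^*$ has order $k^2\log k$.

The proof of Theorem~\ref{thm:main} has three parts. Section~\ref{sec:rep} gives the representation of the cover time, which already proves Theorem~\ref{thm:spec}. Section~\ref{sec:red} shows that the chain is essentially no faster than a Poisson cloud of walks of bounded mean length. Section~\ref{sec:pf} compares that cloud with independent sampling.

\section{Representation by a quadratic form}\label{sec:rep}

In this section, we express two mean cover times in terms of the same random matrix. The argument is the decomposition underlying Matthews' method \cite{Matt88}. We keep it as an identity, and we exploit its symmetry in the two orders involved.

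For symmetric matrices, we write $\ip{M}{N}=\tr(MN)$, and $M\preceq N$ means that $N-M$ is positive semi-definite. The constant vector is $\one$, and $\ind{\,\cdot\,}$ denotes an indicator.

\subsection{The record matrix}

Let $\sigma$ and $\tau$ be linear orders on $S$. We call $x\in S$ a \emph{record} if no element comes after $x$ in both orders. Let $x_1,\dots,x_m$ be the records, listed in increasing $\sigma$-order and hence in decreasing $\tau$-order. They can be found recursively: $x_1$ is the $\tau$-last element of $S$, and $x_{i+1}$ is the $\tau$-last of the elements that come after $x_i$ in $\sigma$. The list ends with the $\sigma$-last element $x_m$.

\begin{defn}
The \emph{record matrix} $N_{\sigma,\tau}$ is the symmetric $S\times S$ matrix with quadratic form
\begin{align}
f^TN_{\sigma,\tau}f&=\sum_{i=1}^m f(x_i)^2-\sum_{i=1}^{m-1}f(x_i)f(x_{i+1})\nonumber\\
&=\frac12f(x_1)^2+\frac12f(x_m)^2+\frac12\sum_{i=1}^{m-1}\bigl(f(x_i)-f(x_{i+1})\bigr)^2 .
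\end{align}
\end{defn}

Exchanging $\sigma$ and $\tau$ reverses the list of records, so $N_{\sigma,\tau}=N_{\tau,\sigma}$. The record matrix is positive semi-definite, its off-diagonal entries are nonpositive, and
\begin{equation}\label{e:rows}
N_{\sigma,\tau}\one=\tfrac12(\delta_{x_1}+\delta_{x_m}),\qquad \ip{N_{\sigma,\tau}}{\one\one^T}=1 .
\end{equation}

\subsection{The reversible chain}

Let $\phi_1=\one,\phi_2,\dots$ be eigenvectors of $P$ with eigenvalues $\beta_i$, orthonormal in $L^2(\pi)$. Let
\begin{equation}
Z=\sum_{i\ge2}\frac{\phi_i\phi_i^T}{1-\beta_i},\qquad G=Z+\one\one^T .
\end{equation}
Since $(I-P)Z(\cdot,y)=\delta_y/\pi_y-\one$, the function $h(x)=Z_{yy}-Z_{xy}$ vanishes at $y$ and obeys $(I-P)h=1$ elsewhere. This gives the standard formulas
\begin{equation}\label{e:hit}
\E_xT_y=G_{yy}-G_{xy},\qquad \E T_y+1=G_{yy}.
\end{equation}
Evaluation on the $\phi_i$ shows that $G^{-1}=\diag(\pi)(I-P)+\pi\pi^T$. Let $G_S$ be the restriction of $G$ to $S\times S$. Its inverse is a Schur complement of the positive definite matrix $G^{-1}$, and therefore
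\begin{equation}\label{e:a}
\bigl((G_S)^{-1}\bigr)_{xx}\le(G^{-1})_{xx}\le a_x,\qquad\text{where}\quad a_x=\pi_x(1+\pi_x).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\sigma$ be the order in which the chain first visits the targets. For every fixed order $\tau$,
\begin{equation}
\E C+1=\E\ip{N_{\sigma,\tau}}{G_S}.
\end{equation}
\end{lemma}

\begin{proof}
We have $C=T_{x_1}+\sum_{i<m}(T_{x_{i+1}}-T_{x_i})$. By the recursive description of the records, $x_1$ is deterministic. Also, the event $\{i<m\}$ and the next record $x_{i+1}$ are determined by the trajectory up to the stopping time $T_{x_i}$. The strong Markov property and \eqref{e:hit} give
\begin{equation}
\E C+1=\E\Big[G_{x_1x_1}+\sum_{i<m}\bigl(G_{x_{i+1}x_{i+1}}-G_{x_ix_{i+1}}\bigr)\Big],
\end{equation}
which is the desired identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
For independent sampling, $Z$ becomes $Z^*=\sum_{i\ge2}\phi_i\phi_i^T$. Let $\sigma$ and $\tau$ be independent, where $\sigma$ is the order of first visits for the chain and $\tau$ is that for independent sampling. Let $N=\E N_{\sigma,\tau}$. We apply Lemma~\ref{lem:chain} to each process, conditionally on the order of the other. With \eqref{e:rows}, this gives
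\begin{equation}
\E C=\ip{N}{Z_S},\qquad \E C^*=\ip{N}{Z^*_S}.
\end{equation}
Now \eqref{e:spec} follows from $N\succeq0$ and $(1-\beta_{\min})^{-1}Z^*\preceq Z\preceq(1-\beta_2)^{-1}Z^*$. The constant $\frac12$ is attained by \eqref{e:Kn} with $n=2$.
\end{proof}

\subsection{The Poisson cloud}\label{sec:cloud}

We call a symmetric $S\times S$ matrix \emph{admissible} if its off-diagonal entries are nonpositive and its row sums are strictly positive. Such a matrix is positive definite. Given an admissible $A$, we set
\begin{equation}
r=A\one,\qquad Q_{xz}=-\frac{A_{xz}}{A_{xx}}\ind{x\ne z},\qquad \rho_x=(Q^2)_{xx}.
\end{equation}
The \emph{killed walk} steps from $x$ to $z$ with probability $Q_{xz}$, and it dies with the remaining probability $r_x/A_{xx}$. Let $\mathsf P_x$ be the law of its path when started at $x$.

\begin{defn}
The \emph{cloud} of $A$ is the Poisson process of pairs (label, path) with intensity $dt\otimes\sum_xr_x\mathsf P_x$, where the labels lie in $[0,\infty)$. Let $\theta_x$ be the smallest label of a path that visits $x$, and let $\Theta=\max_{x\in S}\theta_x$. The \emph{order of the cloud} is the order in which the targets are first visited when the paths are traversed one after another, by increasing label.
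\end{defn}

The cloud is a finite version of random interlacements \cite{Szni10}. It is also the excursion process from one auxiliary vertex joined to every $x$ with conductance $r_x$; related constructions are used for cover times in \cite{HS21,RSS20}. The concatenated paths form a Markov chain whose transition probabilities are strictly positive and continuous in $A$. Consequently, the law of the order of the cloud is continuous in $A$, and each target is last with positive probability.

Let $\Gamma=A^{-1}$. Then $\Gamma_{xz}=\sum_{l\ge0}(Q^l)_{xz}/A_{zz}$, so the killed walk from $x$ visits $z$ with probability $\Gamma_{xz}/\Gamma_{zz}$. Since $\Gamma r=\one$, the paths that visit $z$ arrive at rate
\begin{equation}\label{e:c}
c_z=\frac1{\Gamma_{zz}}=A_{zz}\,\mathsf P_z(\text{no return to }z),\qquad\text{and}\qquad r_z\le c_z\le A_{zz}(1-\rho_z).
\end{equation}

\begin{lemma}\label{lem:cloud}
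Let $\tau$ be the order of the cloud of $A$. For every fixed order $\sigma$,
\begin{equation}
\E\Theta=\E\ip{N_{\sigma,\tau}}{A^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:c}, $\E\theta_z=\Gamma_{zz}$. Suppose that the traversal has just reached $x$ for the first time, and that $z$ has not yet been visited. With conditional probability $\Gamma_{xz}/\Gamma_{zz}$ the current path goes on to visit $z$, and then $\theta_z=\theta_x$. Otherwise $\theta_z-\theta_x$ is exponential with mean $\Gamma_{zz}$. Thus the conditional mean of $\theta_z-\theta_x$ is $\Gamma_{zz}-\Gamma_{xz}$. These two formulas take the place of \eqref{e:hit}, and the proof of Lemma~\ref{lem:chain} applies with the roles of $\sigma$ and $\tau$ exchanged.
\end{proof}

\section{Reduction to short walks}\label{sec:red}

From now on we fix $\kappa=2^{-9}$. The aim of this section is the following proposition.

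\begin{prop}\label{prop:red}
Let $0<\delta<\frac18$. There are an admissible matrix $A$ and a set $S'\subset S$ such that the cloud of $A$ obeys
\begin{equation}\label{e:red}
\E\Theta\le(1+\delta)(\E C+1),
\end{equation}
and such that the following hold.
\begin{enumerate}
\item[(i)] For $x\in S$, we have $r_x\ge\kappa A_{xx}$.
\item[(ii)] For $x\in S'$, we have $a_x\le A_{xx}\le2a_x$ and $c_x\le a_x(1-\frac12\rho_x)$.
\item[(iii)] There is an injection $j:S\setminus S'\to S$ with $a_{j(z)}\le\frac12a_z$ for all $z$.
\end{enumerate}
\end{prop}

By (i), the paths are short. By (ii), a target in $S'$ is found at rate at most $a_x$, with a margin that will pay for its correlations with other targets. By (iii), the remaining targets will be negligible.

To prove \eqref{e:red}, we evaluate Lemmas~\ref{lem:chain} and \ref{lem:cloud} on a common record matrix. We choose $A$ in terms of that matrix, which in turn depends on $A$, so a fixed point is needed.

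\subsection{A minimisation problem}

We use the standard fact that a positive definite matrix $M$ with nonpositive off-diagonal entries has an entrywise nonnegative inverse. To see this, expand $M^{-1}$ in powers of the nonnegative matrix $I-M/\beta$, with $\beta$ larger than every eigenvalue of $M$.

Let $\mathcal B$ be the compact convex set of symmetric $S\times S$ matrices with diagonal $(a_x)$, nonpositive off-diagonal entries, and nonnegative row sums.

\begin{lemma}\label{lem:min}
Let $N$ be admissible. On the set of all positive definite matrices $B$ with $B_{xx}\le a_x$ for every $x$, the function $B\mapsto\ip{N}{B^{-1}}$ has a unique minimiser $B(N)$. It lies in $\mathcal B$, it is continuous in $N$, and
\begin{equation}\label{e:EL}
N=B(N)\,\Lambda\,B(N)
\end{equation}
for a diagonal matrix $\Lambda$ with positive diagonal entries.
\end{lemma}

\begin{proof}
The set of competitors is convex and bounded. The function is strictly convex. It is also at least the smallest eigenvalue of $N$ divided by the smallest eigenvalue of $B$. Hence a unique minimiser $B$ exists, and it stays in a compact set of positive definite matrices when $N$ varies locally. Along a sequence $N_k\to N$, any limit point of the minimisers is a minimiser for $N$. This proves continuity.

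The gradient at $B$ is $-\Lambda$, where $\Lambda=B^{-1}NB^{-1}$ is positive definite. The off-diagonal entries of $B$ are unconstrained, so $\Lambda$ is diagonal. Since $\Lambda_{xx}>0$, we must have $B_{xx}=a_x$. This proves \eqref{e:EL}.

Let $M=\Lambda^{1/2}N\Lambda^{1/2}$. By \eqref{e:EL},
\begin{equation}
\Lambda^{1/2}B\Lambda^{1/2}=M^{1/2}=\frac2\pi\int_0^\infty\bigl(I-u^2(u^2I+M)^{-1}\bigr)\,du .
\end{equation}
The matrices $(u^2I+M)^{-1}$ are entrywise nonnegative, so $B$ has nonpositive off-diagonal entries. It follows that $B^{-1}$ is entrywise nonnegative, and hence so is $B\one=\Lambda^{-1}B^{-1}N\one$. Thus $B\in\mathcal B$.
\end{proof}

\subsection{The fixed point}

For $(B,y)\in\mathcal B\times[\delta,1]^S$, we define
\begin{equation}\label{e:A}
A=(1-\kappa)B+\kappa\diag(a_x/y_x).
\end{equation}
This matrix is admissible, with
\begin{equation}\label{e:Adiag}
a_x\le A_{xx}\le a_x/y_x,\qquad r_x\ge\kappa a_x/y_x\ge\kappa A_{xx}.
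\end{equation}
Let $\sigma$ be the order of first visits of the original chain, and let $\tau$ be the order of an independent cloud of $A$. We set $N=\E N_{\sigma,\tau}$. By \eqref{e:rows} and Section~\ref{sec:cloud}, $N$ is admissible and depends continuously on $(B,y)$.

The variables $y_x$ regulate the extra killing at $x$. To specify them, let $b_{xz}=-B_{xz}/a_x$ for $x\ne z$, and let $b_{xx}=0$. We define
\begin{equation}
g_{xz}=b_{xz}b_{zx},\qquad s_x=\sum_zg_{xz}y_z,\qquad v_x=1-\Big(\max_zg_{xz}-\frac14\Big)_+ .
\end{equation}
The matrix $b$ is substochastic, and hence so is the symmetric matrix $g$. In particular, $s_x\in[0,1]$ and $v_x\in[\frac14,1]$. The map
\begin{equation}
(B,y)\mapsto\Big(B(N),\ \big(\max\{\delta,\min\{v_x,1-s_x\}\}\big)_{x\in S}\Big)
\end{equation}
is a continuous map of $\mathcal B\times[\delta,1]^S$ into itself. By Brouwer's theorem, it has a fixed point. For the rest of this section, $(B,y)$ is such a point. Thus $B=B(N)$ is positive definite, and
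\begin{equation}\label{e:y}
y_x=\max\{\delta,\min\{v_x,1-s_x\}\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We take $A$ as in \eqref{e:A}, and $S'=\{x:y_x\ge\frac18\}$.

We start with \eqref{e:red}. Matrix inversion is convex on positive definite matrices, so
\begin{equation}
A^{-1}\preceq(1-\kappa)B^{-1}+\kappa\diag(y_x/a_x).
\end{equation}
By \eqref{e:y}, $y_x+s_x\le1+\delta$. Therefore
\begin{equation}
(BA^{-1}B)_{xx}\le(1-\kappa)a_x+\kappa\sum_z\frac{B_{xz}^2y_z}{a_z}
=(1-\kappa)a_x+\kappa a_x(y_x+s_x)\le(1+\delta)a_x .
\end{equation}
With Lemma~\ref{lem:cloud} and \eqref{e:EL}, this gives
\begin{equation}
\E\Theta=\ip{N}{A^{-1}}=\sum_x\Lambda_{xx}(BA^{-1}B)_{xx}\le(1+\delta)\sum_x\Lambda_{xx}a_x=(1+\delta)\ip{N}{B^{-1}} .
\end{equation}
By \eqref{e:a}, the matrix $(G_S)^{-1}$ is a competitor in Lemma~\ref{lem:min}. Hence $\ip{N}{B^{-1}}\le\ip{N}{G_S}$, and the right-hand side is $\E C+1$ by Lemma~\ref{lem:chain}. This proves \eqref{e:red}.

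\smallskip\noindent(i) This is contained in \eqref{e:Adiag}.

\smallskip\noindent(ii) We first show that
\begin{equation}\label{e:16}
1-y_x\le16s_x\qquad(x\in S).
\end{equation}
This is clear if $y_x\ge1-s_x$. Otherwise \eqref{e:y} forces $y_x=v_x<1$, so there is a $z$ with $g_{xz}>\frac14$. For this $z$,
\begin{equation}
1-s_z\ge\sum_wg_{zw}(1-y_w)\ge\tfrac14(1-y_x),\qquad v_z\ge\tfrac14 .
\end{equation}
Thus $y_z\ge\frac14(1-y_x)$ by \eqref{e:y}. Then $s_x\ge g_{xz}y_z\ge\frac1{16}(1-y_x)$, which is \eqref{e:16}.

Now let $x\in S'$. By \eqref{e:16} and the choice of $\kappa$,
\begin{equation}
A_{xx}=a_x\Big(1+\kappa\frac{1-y_x}{y_x}\Big)\le a_x(1+128\kappa s_x)=a_x\big(1+\tfrac14s_x\big)\le2a_x .
\end{equation}
On the other hand, by \eqref{e:Adiag},
\begin{equation}
A_{xx}\rho_x=\sum_{z\ne x}\frac{A_{xz}^2}{A_{zz}}\ge(1-\kappa)^2a_xs_x\ge\tfrac12a_xs_x .
\end{equation}
Together these give $A_{xx}\le a_x+\frac12A_{xx}\rho_x$. By \eqref{e:c}, we conclude that $c_x\le a_x-\frac12A_{xx}\rho_x\le a_x(1-\frac12\rho_x)$.

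\smallskip\noindent(iii) Let $z\notin S'$. Since $v_z\ge\frac14$, it follows from \eqref{e:y} that $s_z=\sum_xb_{zx}b_{xz}y_x>\frac78$. As $\sum_xb_{zx}\le1$, there is an $x$ with $b_{xz}y_x>\frac78$, and we set $j(z)=x$. For a given $x$, at most one $z$ can have $b_{xz}>\frac78$, so $j$ is injective. Also, $y_x>\frac78$ implies $v_x>\frac78$, and hence $g_{xz}<\frac38$. Finally,
\begin{equation}
\frac{a_x}{a_z}=\frac{b_{zx}}{b_{xz}}=\frac{g_{xz}}{b_{xz}^2}<\frac38\cdot\frac{64}{49}<\frac12 ,
\end{equation}
and the proof is complete.
\end{proof}

\section{Proof of main results: Theorem~\ref{thm:main} and Corollary~\ref{cor:graph}}\label{sec:pf}

It remains to show that the cloud of Proposition~\ref{prop:red} is unlikely to cover $S$ earlier than independent sampling does. Throughout this section, $A$ and $S'$ are as in that proposition. The letter $K$ denotes an absolute constant whose value can change from line to line. No constant depends on $\delta$.

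\subsection{A correlation inequality}

Let $\nu$ be the image of the measure $\sum_xr_x\mathsf P_x$ under the map that sends a path to the set $R$ of its vertices in $S'$. For $F\subset S'$, let $\capa(F)=\nu(R\cap F\ne\varnothing)$, so that $\capa(\{x\})=c_x$. Let $\mu=1+\kappa$. For a given $t>0$ and distinct $x,z\in S'$, we set
\begin{equation}
q_x=e^{-tc_x},\qquad m_{xz}=\int\ind{x,z\in R}\,\mu^{|R|}\,\nu(dR).
\end{equation}

The next lemma is a variant of Janson's inequality \cite{BS89,Jans90} in which all pairs of targets may be dependent. Its proof uses a standard interpolation of Poisson intensities (cf.\ \cite{HPS98}). It also uses Harris' inequality \cite{Harr60}: for independent real random variables, two increasing events are positively correlated, while an increasing and a decreasing event are negatively correlated.

\begin{lemma}\label{lem:Janson}
If $q_x\le\kappa/2$ for all $x\in S'$, then
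\begin{equation}
\log\P(\Theta\le t)\le-\sum_{x\in S'}q_x+\sum_{\{x,z\}\subset S'}t\,m_{xz}\,e^{-t\capa(\{x,z\})},
\end{equation}
where the second sum is over unordered pairs of distinct elements.
\end{lemma}

\begin{proof}
For $\alpha\in[0,1]$, consider a Poisson process of subsets of $S'$ with intensity $t\alpha\nu+t(1-\alpha)\sum_{x\in S'}c_x\delta_{\{x\}}$. Let $\P_\alpha$ be its law, let $U$ be the part of $S'$ that it leaves uncovered, and let $\Phi(\alpha)=\P_\alpha(U=\varnothing)$. Then $\P(\Theta\le t)\le\Phi(1)$ and $\Phi(0)=\prod_{x\in S'}(1-q_x)$. Also,
\begin{equation}\label{e:void}
\P_\alpha(F\subset U)=\exp\Big(-t\alpha\capa(F)-t(1-\alpha)\sum_{x\in F}c_x\Big)\le e^{-t\capa(F)} .
\end{equation}

By inclusion--exclusion, $\Phi(\alpha)=\sum_F(-1)^{|F|}\P_\alpha(F\subset U)$. To differentiate this, we use the two identities
\begin{gather}
\sum_{x\in F}c_x-\capa(F)=\int\big(|F\cap R|-1+\ind{F\cap R=\varnothing}\big)\,\nu(dR),\\
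\sum_{F\subset U}(-1)^{|F|}\big(|F\cap R|-1+\ind{F\cap R=\varnothing}\big)=\ind{U\subset R,\ |U|\ge2}.
\end{gather}
The second holds because its three terms sum, respectively, to $-\ind{U\subset R,|U|=1}$, $-\ind{U=\varnothing}$ and $\ind{U\subset R}$. The result is
\begin{equation}
\Phi'(\alpha)=t\int\P_\alpha(U\subset R,\ |U|\ge2)\,\nu(dR).
\end{equation}

As functions of the independent Poisson counts, the event $\{U\subset R\}$ is increasing and the event $\{x,z\in U\}$ is decreasing. Harris' inequality therefore gives
\begin{align}
\P_\alpha(U\subset R,\ |U|\ge2)&\le\P_\alpha(U\subset R)\sum_{\{x,z\}\subset R}\P_\alpha(x,z\in U),\\
\Phi(\alpha)&\ge\P_\alpha(U\subset R)\prod_{x\in R}(1-q_x)\ge\mu^{-|R|}\,\P_\alpha(U\subset R).
\end{align}
With \eqref{e:void}, this shows that $\Phi'(\alpha)/\Phi(\alpha)\le\sum_{\{x,z\}}tm_{xz}e^{-t\capa(\{x,z\})}$. Integration over $\alpha$ completes the proof.
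\end{proof}

The pair weights are controlled by the killing of the walk, as follows.

\begin{lemma}\label{lem:pairs}
For $x\in S'$, with sums over $z\in S'\setminus\{x\}$,
\begin{equation}\label{e:m}
\sum_zm_{xz}\le Ka_x,\qquad \sum_z\frac{m_{xz}^2}{a_xa_z}\le K\rho_x .
\end{equation}
For distinct $x,z\in S'$,
\begin{equation}\label{e:cap2}
\capa(\{x,z\})\ge c_x+c_z-m_{xz},\qquad \capa(\{x,z\})\ge c_z+\kappa^2a_x .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:red}(i), the row sums of $\mu Q$ are at most $1-\kappa^2$. Let $H=\sum_{l\ge1}(\mu Q)^l$. Then the row sums of $I+H$ are at most $\kappa^{-2}$, and $A_{xx}H_{xz}$ is symmetric in $x,z$.

A path with $l$ steps has $|R|\le l+1$. We cut the path at a visit to $x$ and a later visit to $z$, and sum over all choices of these visits. This bounds the contribution to $m_{xz}$ of the paths that visit $x$ before $z$ by
\begin{equation}
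\mu\Big(\sum_wr_w(I+H)_{wx}\Big)H_{xz}\Big(\sum_w(I+H)_{zw}\frac{r_w}{A_{ww}}\Big)\le\mu\kappa^{-4}A_{xx}H_{xz}.
\end{equation}
Here we used $r_w\le A_{ww}$ and the symmetry. The other order obeys the same bound, so $m_{xz}\le KA_{xx}H_{xz}$. Since $A_{xx}\le2a_x$, the first inequality of \eqref{e:m} follows.

Let $D=\diag(A_{xx})$, $\hat Q=D^{1/2}QD^{-1/2}$ and $\hat H=D^{1/2}HD^{-1/2}$. The matrix $\hat Q$ is symmetric with norm at most $1-\kappa$, and $\|\hat Q\delta_x\|_2^2=\rho_x$. Since $\hat H=(I-\mu\hat Q)^{-1}\mu\hat Q$, we obtain $\sum_z\hat H_{xz}^2\le\mu^2\kappa^{-4}\rho_x$. Also, $m_{xz}\le K(A_{xx}A_{zz})^{1/2}\hat H_{xz}\le K(a_xa_z)^{1/2}\hat H_{xz}$ on $S'$. This gives the second inequality of \eqref{e:m}.

The first inequality of \eqref{e:cap2} follows from $\nu(x,z\in R)\le m_{xz}$. For the second, the path consisting of $x$ alone avoids $z$ and has weight $r_x^2/A_{xx}\ge\kappa^2a_x$.
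\end{proof}

\subsection{Lower tail for the cloud}

\begin{prop}\label{prop:tail}
There are absolute constants $K_0\ge1$ and $u_0\ge2$ such that, for $t\ge u_0/p$,
\begin{equation}\label{e:tail}
\P(\Theta\le t)\le e^{-\lambda(t)+\Delta(t)},\qquad
\Delta(t)=K_0\sum_{x\in S}t\pi_xe^{-2t\pi_x}+tp\,e^{-tp},
\end{equation}
and moreover $\Delta(t)\le\frac12\lambda(t)+1$.
\end{prop}

\begin{proof}
Let $\omega=\sup_{u\ge u_0}u^2e^{-\kappa^2u}$, which tends to zero as $u_0\to\infty$. The constants $K$ below do not depend on $u_0$. We have $ta_x\ge u_0$ and $c_x\ge r_x\ge\kappa a_x$, so
\begin{equation}\label{e:qsmall}
q_x\le ta_xq_x\le\omega\qquad(x\in S').
\end{equation}
In particular, Lemma~\ref{lem:Janson} applies once $u_0$ is large.

For $x\in S'$, let $e_x=q_x-e^{-ta_x}$. By Proposition~\ref{prop:red}(ii), and since $ta_x\ge2$ and $\rho_x\le1$,
\begin{equation}\label{e:gain}
e_x\ge q_x\big(1-e^{-ta_x\rho_x/2}\big)\ge\tfrac12\rho_xq_x .
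\end{equation}
This is the margin that will absorb the strongly correlated pairs. We divide the pair sum of Lemma~\ref{lem:Janson} into two parts.

\smallskip\noindent\emph{Pairs with $tm_{xz}\le1$.}
By \eqref{e:cap2}, these obey $e^{-t\capa(\{x,z\})}\le3q_xq_z\le\frac32(q_x^2+q_z^2)$. We use \eqref{e:m}, then $q_x^2\le2e^{-2ta_x}+2q_xe_x$, and then \eqref{e:qsmall}. The contribution of these pairs is at most
\begin{equation}
K\sum_{x\in S'}ta_xq_x^2\le K\sum_{x\in S'}ta_xe^{-2ta_x}+K\omega\sum_{x\in S'}e_x .
\end{equation}

\smallskip\noindent\emph{Pairs with $tm_{xz}>1$.}
We label each such pair so that $a_x\ge a_z$. By \eqref{e:cap2},
\begin{equation}
tm_{xz}e^{-t\capa(\{x,z\})}\le t^2m_{xz}^2\,e^{-\kappa^2ta_x}q_z\le\omega\,\frac{m_{xz}^2}{a_xa_z}\,q_z .
\end{equation}
By \eqref{e:m} and \eqref{e:gain}, these pairs contribute at most $K\omega\sum_{z\in S'}\rho_zq_z\le K\omega\sum_{z\in S'}e_z$.

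\smallskip
We choose $u_0$ so large that the total coefficient of $\sum_xe_x$ in the two bounds is at most $1$. Then
\begin{equation}\label{e:tailS}
\log\P(\Theta\le t)\le-\sum_{x\in S'}e^{-ta_x}+K\sum_{x\in S'}ta_xe^{-2ta_x}.
\end{equation}
By Proposition~\ref{prop:red}(iii), $\sum_{z\in S\setminus S'}e^{-ta_z}\le\sum_{x\in S}e^{-2ta_x}$. Thus \eqref{e:tailS} also holds with $S'$ replaced by $S$, for a larger $K$.

It remains to replace $a_x=\pi_x+\pi_x^2$ by $\pi_x$. The functions $ue^{-u}$ and $ue^{-2u}$ decrease for $u\ge1$. Hence $ta_xe^{-2ta_x}\le t\pi_xe^{-2t\pi_x}$, and
\begin{equation}
\lambda(t)-\sum_{x\in S}e^{-ta_x}\le\sum_{x\in S}\pi_x\cdot t\pi_xe^{-t\pi_x}\le tp\,e^{-tp}.
\end{equation}
This proves \eqref{e:tail}. The bound on $\Delta$ follows after a further increase of $u_0$, so that $K_0ue^{-u}\le\frac12$ for $u\ge u_0$.
\end{proof}

\subsection{Mean cover time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
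We will prove that
\begin{equation}\label{e:add}
\E C\ge\E C^*-K\eps t_* .
\end{equation}
This suffices, since $C^*\ge1$ and Proposition~\ref{prop:iid} give $t_*\le2\E C^*$.

Let $t_0=u_0/p$. Suppose first that $t_*<t_0$, so that $\eps>e^{-u_0}$. In this case \eqref{e:main} holds trivially with $K=e^{u_0}$, and we have no need of \eqref{e:add}. We may therefore assume that $t_*\ge t_0$. By \eqref{e:iid},
\begin{equation}\label{e:diff}
\E C^*+1-\E\Theta=\int_0^\infty\big(\P(\Theta\le t)-\Phi^*(t)\big)\,dt .
\end{equation}

Let $t\ge t_0$. Since $\log(1-q)\ge-q-q^2$ for $q\in[0,\frac12]$, we have $\Phi^*(t)\ge e^{-\lambda(t)-\Delta(t)}$. Proposition~\ref{prop:tail} then bounds the integrand of \eqref{e:diff} by
\begin{equation}\label{e:integrand}
2\Delta(t)e^{-\lambda(t)+\Delta(t)}\le K\,te^{-tp}\big(|\lambda'(t)|+p\big)e^{-\lambda(t)/2}.
\end{equation}
Also, $|\lambda'|\ge p\lambda$ everywhere, and consequently
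\begin{equation}\label{e:growth}
\lambda(t)\ge e^{p(t_*-t)}=e^{-tp}/\eps\ge1,\qquad|\lambda'(t)|\ge p\qquad(t\le t_*).
\end{equation}
We treat three intervals separately.

\smallskip\noindent\emph{The interval $[0,t_0]$.}
By Proposition~\ref{prop:tail} and \eqref{e:growth}, the contribution is at most
\begin{equation}
t_0\,\P(\Theta\le t_0)\le t_*e^{1-\lambda(t_0)/2}\le\frac{2e\,t_*}{\lambda(t_0)}\le2e^{1+u_0}\eps t_* .
\end{equation}

\smallskip\noindent\emph{The interval $[t_0,t_*]$.}
By \eqref{e:integrand}--\eqref{e:growth}, the contribution is at most
\begin{equation}
K\eps t_*\int_{t_0}^{t_*}\lambda(t)e^{-\lambda(t)/2}|\lambda'(t)|\,dt\le K\eps t_*\int_0^\infty ue^{-u/2}\,du\le K\eps t_* .
\end{equation}

\smallskip\noindent\emph{The interval $[t_*,\infty)$.}
Since $pt_*\ge1$, here $te^{-tp}\le\eps t_*$. By \eqref{e:integrand}, the contribution is at most
\begin{equation}
K\eps t_*\int_{t_*}^\infty|\lambda'(t)|\,dt+K\int_{t_*}^\infty tp\,e^{-tp}\,dt=K\eps t_*+K\eps(t_*+1/p)\le K\eps t_* .
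\end{equation}

\smallskip
Altogether, with \eqref{e:red},
\begin{equation}
(1+\delta)(\E C+1)\ge\E\Theta\ge\E C^*+1-K\eps t_* .
\end{equation}
The limit $\delta\downarrow0$ gives \eqref{e:add} when $t_*\ge t_0$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Since $p=d_{\min}/(2|E|)$ and $t_*=p^{-1}\log(1/\eps)$, the claim is that $\E C\ge t_\gamma-K\eps t_*$. By Proposition~\ref{prop:iid}, $\eps t_*\ge\log n\ge\log2$ and $\E C^*\ge t_\gamma-1$. If $t_*\ge t_0$, the claim therefore follows from \eqref{e:add}.

Suppose instead that $t_*<t_0$, so that $\eps>e^{-u_0}$. If $pt_*\ge\frac1{10}$, then $t_\gamma\le t_*+1/p\le11t_*$, and the claim holds because $\E C\ge0$. Finally, let $pt_*<\frac1{10}$. The inequality $|\lambda'|\ge p\lambda$ gives $t_\gamma\le t_*+\gamma/p$. Let $x$ be a target with $\pi_x=p$. By \eqref{e:hit}--\eqref{e:a} and the Cauchy--Schwarz inequality,
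\begin{equation}
\E C+1\ge G_{xx}\ge\frac1{(G^{-1})_{xx}}\ge\frac1{p(1+p)}\ge\frac1p-1 .
\end{equation}
Since $\gamma<1$, this gives $\E C\ge t_\gamma-t_*-2\ge t_\gamma-K\eps t_*$, as required.
\end{proof}

\end{document}
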